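\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Est}{\mathbf{Estimate}}
\newcommand{\Pick}{\mathbf{Pick}}
\newcommand{\Desc}{\mathbf{Descend}}
\newcommand{\Cnt}{\mathbf{Count}}
\newcommand{\jmin}{j_{\min}}
\newcommand{\jmax}{j_{\max}}
\newcommand{\cS}{\mathcal{S}}

\title{Output-sensitive approximate counting with optimally many oracle calls,\\ or: How many box shapes does one have to try?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Censor-Hillel, Even and Vassilevska Williams [STOC 2025] reduced $(1\pm\eps)$-approximate counting of the $m$ hyperedges of an implicit $k$-partite hypergraph on $n$ vertices to detection in subhypergraphs of small \emph{measure} $\mu$, the product of the part sizes. Their reduction makes $(k\log n)^{O(k^3)}/\eps^{2k}$ queries, and the measure of a query may exceed $\mu(V)/m$ by a factor of the same form.

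We show that, for constant success probability, $O_k(\log^k n+\eps^{-2}\log^{k-1}n)$ queries of measure at most $\mu(V)/m$ suffice. For fixed $k\ge2$ and $\eps$ we determine the whole trade-off. If queries may have measure $\rho\,\mu(V)/m$, for any $\rho\ge1$, then
\[
\Theta\Big(\big(\tfrac{\log n}{\log 2\rho}\big)^{k}+\log^{k-1}n\Big)
\]
queries are necessary and sufficient. We also show that hyperedge estimation with an unrestricted colorful independence oracle has query complexity $\Theta(\log^{k-1}n)$. It was previously known to lie between $(\log n/\log\log n)^{k-3}$ and $\log^{3k+5}n$. When $\eps\ge n^{-1/10}$ is allowed to vary, our upper and lower bounds differ by a factor of $O(\log^{k-1}(1/\eps))$.
\end{abstract}

\tableofcontents

\section{Introduction}

The witnesses of many problems, such as $k$-clique, $k$-sum and $k$-dominating set, are $k$-tuples. They form the hyperedges of a $k$-partite hypergraph $G$ on $V=V_1\sqcup\dots\sqcup V_k$ that is too large to write down. A decision algorithm for the problem gives a \emph{hyperedge oracle} for $G$. The oracle receives a \emph{box} $Q=Q_1\times\dots\times Q_k$, with $Q_i\subseteq V_i$, and tells whether $Q$ contains a hyperedge. Dell, Lapinskas and Meeks \cite{DLM22}, building on \cite{DL21,BHRRS20}, proved that polylogarithmically many calls suffice to approximate the number $m$ of hyperedges.

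Counting should become easier as $m$ grows, and for triangles and cycles this was shown in \cite{Tet22,CEV24}. To obtain such savings from a general reduction, one has to keep the queries small. Censor-Hillel, Even and Vassilevska Williams did so for the \emph{measure} $\mu(Q)=\prod_i|Q_i|$. We write $\mu(V)=\prod_i|V_i|$ and $n=|V|$.

\begin{theorem}[\cite{CEV25}]\label{thm:cev}
With probability $1-n^{-4}$, one can approximate $m$ within a factor of $1\pm\eps$ using $T$ queries, each of measure at most $R$, where
\[
T=\frac{(k\log n)^{O(k^3)}}{\eps^{2k}},\qquad R=\frac{\mu(V)}{m}\cdot\frac{(k\log n)^{O(k^3)}}{\eps^{2k}}.
\]
\end{theorem}

The term $\mu(V)/m$ is natural: a box of measure $\rho\,\mu(V)/m$ meets a uniformly random set of $m$ tuples with probability at most $\rho$. The other factors are much less well understood, and this is so even without a bound on the measure. In that setting the best upper bound is $O_k(\eps^{-2}\log^{3k+5}n)$, with polynomially small failure probability \cite{BBGM22}. The best lower bound is $\Omega_k((\log n/\log\log n)^{k-3})$ \cite{DLM24}. See \cite{CDGM26} for a recent account.

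\begin{center}
\emph{For a given bound on the measure, how many queries does approximate counting take?}
\end{center}

\subsection{Our results}

Our main theorem removes all overhead from the measure and lowers the exponent of $\log n$ from $O(k^3)$ to $k$. It also lowers the exponent of $1/\eps$ from $2k$ to $2$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $G$ be a $k$-partite hypergraph, $k\ge2$, with $n$ vertices and an unknown number $m$ of hyperedges. Let $0<\eps\le1/2$, $0<\delta\le1/3$ and $\rho\ge1$. There is a randomized algorithm that makes at most
\[
T=k^{O(k)}\left(\Big(\frac{\log n}{\log2\rho}\Big)^{k}+\frac{\log^{k-1}n}{\eps^2}\right)\log\frac1\delta
\]
queries and spends $\tilde O(nT)$ further time. With probability at least $1-\delta$, it outputs $\hat m=(1\pm\eps)m$ and all its queries have measure at most $\rho\,\mu(V)/m$.
\end{theorem}

Taking $\rho=1$ and $\delta=n^{-4}$, Theorem~\ref{thm:cev} holds with
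\[
T=k^{O(k)}\big(\log^{k+1}n+\eps^{-2}\log^{k}n\big),\qquad R=\mu(V)/m .
\]
These small queries are already fewer than the unrestricted queries of \cite{BBGM22}.

\paragraph{Matching lower bounds.}
Both terms in Theorem~\ref{thm:main} are needed.

\begin{theorem}[Lower Bound]\label{thm:lower}
Fix $k\ge2$. Let $n$ be sufficiently large, $n^{-1/10}\le\eps\le1/2$ and $\rho\ge1$. Suppose that a randomized algorithm makes at most $T$ queries and has the following guarantee on every $n$-vertex $k$-partite hypergraph with $m\ge1$ hyperedges. With probability at least $2/3$, it outputs $(1\pm\eps)m$ and all its queries have measure at most $\rho\,\mu(V)/m$. Then
\[
T=\Omega_k\left(\Big(\frac{\log n}{\log2\rho}\Big)^{k}+\frac1{\eps^2}\Big(\frac{\log n}{\log(1/\eps)}\Big)^{k-1}\right).
\]
The second term is a lower bound even if the measure is unrestricted.
\end{theorem}

For fixed $k$ and $\delta$, Theorem~\ref{thm:main} is therefore optimal up to a constant factor for every constant $\eps$ and every $\rho\geq1$. For $\rho=O(1)$ it is optimal for all $\eps\ge(\log n)^{-1/2}$, and the answer there is $\Theta(\log^kn)$. With the polylogarithmic slack that Theorem~\ref{thm:cev} allows, and constant $\eps$, the answer is $\Theta((\log n/\log\log n)^k)$. For general $\eps$ a gap of at most $O(\log^{k-1}(1/\eps))$ remains, and we do not close it. We also make no claim of optimality in $\delta$.

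\paragraph{The colorful independence oracle.}
For a $k$-uniform hypergraph that need not be $k$-partite, this oracle receives $k$ disjoint vertex sets. It tells whether some hyperedge has one vertex in each of them.

\begin{theorem}\label{thm:colorful}
For $k\ge2$, the number of hyperedges of an $n$-vertex $k$-uniform hypergraph can be $(1\pm\eps)$-approximated with probability $1-\delta$ using $k^{O(k)}\eps^{-2}\log^{k-1}n\cdot\log(1/\delta)$ colorful independence queries. For fixed $k$, $\eps\le1/2$ and $\delta=1/3$, the query complexity is $\Theta(\log^{k-1}n)$.
\end{theorem}

For $k=2$ these are bipartite independent set queries \cite{BHRRS20}, and we use $O(\eps^{-2}\log n\cdot\log(1/\delta))$ of them. The earlier bounds were $O(\eps^{-2}\log^{11}n)$ \cite{BBGM22} and, non-adaptively, $\tilde O(\eps^{-5}\log^5n)$ \cite{AMM22}.

\paragraph{Additional Related Work.}
The results of \cite{DLM24} also cover queries whose cost is a power of their number of vertices, which we do not study. The framework of \cite{CEV25} was recently applied to induced diamonds and $4$-sum \cite{CEVW26}. If the oracle returns a uniformly random hyperedge of the query, then the exponent of $\log n$ can be made independent of $k$ \cite{CDGM26}.

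\subsection{Technical Overview}

\paragraph{The Framework.}
Suppose for now that the order of magnitude of $m$ is known. A random box of measure about $\mu(V)/m$ contains one hyperedge in expectation. There are about $L=\log^{k-1}n$ ways to split this measure among the $k$ sides, and we call them \emph{shapes}. We draw a box of random shape, pick a hyperedge $e$ in it, and output the reciprocal of the probability of obtaining $e$. This is Horvitz--Thompson weighting \cite{HT52}. We estimate the reciprocal by counting independent trials until the first success, as in the coverage algorithm of Karp, Luby and Madras \cite{KLM89}. We show that one sample costs $O(1)$ expected queries and has relative variance $O(L)$. In contrast with \cite{CEV25}, there is no recursion and no search for heavy vertices.

\paragraph{The Sampling Lemma.}
Sampling the parts at different rates goes back to \cite{DLM22,BBGM22,CEV25}. Those works use a pigeonhole argument to find one vector of rates that suits many hyperedges, and they lose logarithmic factors in doing so. The closest to us is \cite{BBGM22}, which buckets by the degrees of prefixes. We give every hyperedge its own rates, the ratios of its consecutive prefix degrees. These rates multiply to exactly $1/m$. On average over $e$, a sample at these rates that contains $e$ contains only $O_k(1)$ other hyperedges. The inequality behind this is a counting analogue of the fact that chain-rule rates lie in the Slepian--Wolf region \cite{SW73}.

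\paragraph{Constant cost per sample.}
Identifying a hyperedge by binary search takes $\Theta(\log n)$ queries, which we can afford for only a $1/\log n$ fraction of the samples. We therefore keep $e$ only if the last side of the box is matched to the degree of $(e_1,\dots,e_{k-1})$. When this test fails, it usually does so long before $e$ is identified. We also need to pick almost uniformly among the hyperedges of a box. For this we split the box at random and stop at the first split that separates nothing.

\paragraph{Finding the scale.}
To respect the measure bound we have to approach $\mu(V)/m$ from below, and there are $\log n$ scales to try. This accounts for the term $\log^kn$. With slack $\rho$, a grid of spacing $\log\rho$ finds the scale roughly. Nested samples then refine it with $O(L)$ queries.

\paragraph{The lower bounds.}
We plant boxes with random side lengths. For unrestricted queries we hide them in a random background, as in \cite{DLM24}. The new step is to charge each query only for the tuples that no earlier negative query has covered. Their total number is small, because every answer carries just one bit.

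\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base $2$. In Sections~\ref{sec:prelim}--\ref{sec:sampling}, $O(\cdot)$ hides factors of $k^{O(k)}$. A hyperedge is a tuple $e=(e_1,\dots,e_k)$, and sums over $e$ range over all hyperedges. We write $m(Q)$ for the number of hyperedges in a box $Q$, and call $Q$ \emph{positive} if $m(Q)>0$. The \emph{line} of $e$ is $\ell(e)=(e_1,\dots,e_{k-1})$. The number of hyperedges with line $\ell$ is $D(\ell)$.

Let $n_i=|V_i|$, $N=\prod_in_i$, $h=\lceil\log n\rceil$ and $L=(h+1)^{k-1}$. Until the end of Section~\ref{sec:sampling} we assume that every $n_i$ is a power of two. The proof of Theorem~\ref{thm:main} removes this assumption.

A \emph{shape} is a vector $s=(s_1,\dots,s_k)$ of powers of two with $1\le s_i\le n_i$. Its measure is $\mu(s)=\prod_is_i$, and its \emph{level} is $\log\mu(s)$. A \emph{random box} of shape $s$ has as sides independent uniform subsets of sizes $s_1,\dots,s_k$. If its level is $j$, it contains each tuple with probability $2^j/N$. For $m\ge1$ we put
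\[
\theta_j=2^jm/N,\qquad j^*=\lfloor\log(N/m)\rfloor .
\]
Thus $\theta_j$ is the expected number of hyperedges in a random box of level $j$, and $1/2<\theta_{j^*}\le1$.

\subsection{Tools}

The first tool is proved in Section~\ref{sec:sampling}.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $m\ge1$. There are weights $y(e)\ge1$ with $\sum_ey(e)\le3^km$ such that, for every hyperedge $e$ and every $0\le j\le j^*$, some shape $s$ of level $j$ has the following properties.
\begin{enumerate}
\item[(i)] Let $s'\ge s$ be a shape with $s'_i=1$ whenever $s_i=1$. A random box $U$ of shape $s'$ satisfies $\E[m(U)\mid e\in U]\le y(e)\,\mu(s')/2^j$.
\item[(ii)] The number $\xi=s_kD(\ell(e))/n_k$ is less than $2$. If $\xi<1$, then $s=(1,\dots,1,2^j)$.
\end{enumerate}
\end{lemma}

Plain repetition does not amplify a guarantee on the measure, because one unlucky copy can violate it. We schedule the copies instead.

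\begin{lemma}[Amplification]\label{lem:amplify}
Call a run of an algorithm \emph{good} if it outputs $(1\pm\eps)m$ after at most $T_0$ queries, all of measure at most $R$. Suppose that a run is good with probability at least $0.9$, where $T_0$ is known and $R$ need not be. Then there is an algorithm that makes $O(T_0\log(1/\delta))$ queries and, with probability at least $1-\delta$, outputs $(1\pm\eps)m$ while making only queries of measure at most $R$.
\end{lemma}
\begin{proof}
Start $r=\lceil50\ln(1/\delta)\rceil$ independent copies. A copy that asks for more than $T_0$ queries is ended with output $0$. Always answer a pending query of the smallest measure. Once at least $0.8r$ copies have ended, return the median of their outputs.

By Hoeffding's inequality, at least $0.8r$ copies are good with probability at least $1-\delta$. In that case some good copy is pending whenever we answer a query, so that query has measure at most $R$. Moreover, at most $0.2r$ of the ended copies are bad, so the median is correct.
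\end{proof}

\section{The Counting Algorithm}\label{sec:alg}

\paragraph{Organization.}
We first state the guarantees of the procedure $\Est$, whose implementation is deferred to Section~\ref{sec:estimate}. We then describe the algorithm $\Cnt$ and analyze its first two steps.

A \emph{seed} $\sigma$ consists of independent uniform integers $x_2,\dots,x_k\in\{0,\dots,h\}$ and an independent uniform ordering of each $V_i$. For a level $j$, set $x_1=j-(x_2+\dots+x_k)$. Let $U_\sigma(j)$ be the box whose $i$th side consists of the first $\min\{n_i,\lfloor2^{x_i}\rfloor\}$ vertices of $V_i$. Then
\[
U_\sigma(j)\subseteq U_\sigma(j+1),\qquad\mu(U_\sigma(j))\le2^j,\qquad\E[m(U_\sigma(j))]\le\theta_j .
\]
The seed is \emph{positive at level $j$} if $U_\sigma(j)$ is positive. It is \emph{valid at level $j$} if $(2^{x_1},\dots,2^{x_k})$ is a shape. Each shape of level $j$ arises with probability exactly $1/L$, and conditioned on it, $U_\sigma(j)$ is a random box of that shape.

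\begin{proposition}[Guarantees for $\Est$]\label{prop:estimate}
There is a randomized procedure $\Est(\sigma,j)$, called only on seeds that are positive at level $j$, whose queries have measure at most $2^j$. Let $W\ge0$ be its output, and set $W=0$ when it is not called. If $m\geq 1$, $0\le j\le j^*$ and $\sigma$ is a random seed, then
\begin{enumerate}
\item[(a)] $\E[W]=m$;
\item[(b)] $\E[W^2]=O(L)\cdot(N/2^j)^2$;
\item[(c)] the expected number of queries made by the procedure is $O(\theta_j)$.
\end{enumerate}
\end{proposition}

\paragraph{Choosing the Parameters.}
Let $g=\max\{1,\lfloor(\log\rho)/(2k)\rfloor\}$. Then $k(g-1)\le\frac12\log\rho$ and $g\ge\log(2\rho)/(8k)$. A shape is \emph{coarse} if each $\log s_i$ is a multiple of $g$ or equals $\log n_i$. There are at most $(h/g+2)^k$ coarse shapes. Let $T_1$ be $10\cdot3^k$ times their number, and let $\Delta=\lceil\log(100T_1)\rceil$, which is at most a constant times $k\log(h+2)$. Finally, let $t=\lceil cL\rceil$, where $c=k^{O(k)}$ is sufficiently large.

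\paragraph{The algorithm $\Cnt$.}
\begin{enumerate}
\item Go through the coarse shapes in order of increasing level, and query $10\cdot3^k$ independent random boxes of each. Stop at the first positive box, and let $a$ be its level. If there is none, output $0$. Set $\jmin=\max\{0,a-k(g-1)\}$ and $\jmax=a+\Delta$.
\item Draw $t$ seeds. For $j=\jmin,\dots,\jmax$, list the seeds that are positive at level $j$, call $\Est$ on them, and let $\overline W_j$ be the average of $W$ over all $t$ seeds. Stop at the first level $\hat\jmath$ with $\overline W_{\hat\jmath}\ge N/2^{\hat\jmath+2}$. If there is none, output $0$.
\item Draw $\lceil t/\eps^2\rceil$ new seeds, query their boxes of level $\hat\jmath$, and call $\Est$ on the positive ones. Output the average of $W$ over all the new seeds.
\end{enumerate}
In Step 2, if $\log\rho<2\Delta$, we list the positive seeds by querying every seed at every level. Otherwise we use Lemma~\ref{lem:pivot} below.

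The shape $(n_1,\dots,n_k)$ is coarse, so Step 1 outputs $0$ exactly when $m=0$. From now on we assume that $m\ge1$.

\subsection{Locating the Level}

\begin{lemma}\label{lem:coarse}
With probability at least $0.98$, we have $j^*-\Delta\le a\le j^*+k(g-1)$, and hence $\jmin\le j^*\le\jmax$.
\end{lemma}
\begin{proof}
A random box of level below $j^*-\Delta$ is positive with probability at most $2^{-\Delta}$. By a union bound, the first inequality fails with probability at most $0.01$.

For a hyperedge $e$, take the shape of level $j^*$ from Lemma~\ref{lem:sampling}, and let $s'(e)$ be the least coarse shape above it. This rounding leaves coordinates equal to $1$ unchanged and raises the level by at most $k(g-1)$. For a random box $U$ of shape $s'$, Jensen's inequality and Lemma~\ref{lem:sampling}(i) give
\[
\Pr[m(U)>0]=\sum_e\frac{\mu(s')}{N}\,\E\Big[\frac1{m(U)}\,\Big|\,e\in U\Big]\ge\sum_{e:\,s'(e)=s'}\frac{2^{j^*}}{N\,y(e)} .
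\]
Sum this over the coarse shapes of level at most $j^*+k(g-1)$. By Cauchy--Schwarz, $\sum_e1/y(e)\ge m/3^k$, so the sum is at least $\theta_{j^*}/3^k\ge3^{-k}/2$. Each shape is tried $10\cdot3^k$ times. Hence the second inequality fails with probability at most $\exp(-5)<0.01$.
\end{proof}

\begin{lemma}\label{lem:scan}
If $\jmin\le j^*\le\jmax$, then with probability at least $0.98$ Step 2 stops at a level $\hat\jmath$ with $j^*-10<\hat\jmath\le j^*$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:estimate}(a) and Markov's inequality, the stopping condition holds at a level $j\le j^*$ with probability at most $4\theta_j$. The sum of these bounds over $j\le j^*-10$ is at most $2^{-7}<0.01$.

At level $j^*$ the threshold $N/2^{j^*+2}$ is below $m/2$. By Proposition~\ref{prop:estimate}(b), $\overline W_{j^*}$ has variance $O(Lm^2/t)$. For $c$ large enough, Chebyshev's inequality gives $\overline W_{j^*}\ge m/2$ with probability at least $0.99$.
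\end{proof}

\subsection{Listing the Positive Seeds}

When $\rho$ is large, querying every seed at every level costs too much. We sort the seeds partially, in the manner of Hoare's selection algorithm \cite{Hoa61}.

\begin{lemma}\label{lem:pivot}
Suppose that $\jmin\le j^*\le\jmax$ and $\jmax-\jmin=O(h)$. Given $t\ge h+1$ random seeds, we can list the positive ones at levels $\jmin,\jmin+1,\dots$ in turn, using queries of measure at most $2^{\jmax}$. The expected number of queries up to and including level $j^*$ is $O(t)$.
\end{lemma}
\begin{proof}
The \emph{threshold} of a seed is the least level in $[\jmin,\jmax]$ at which it is positive, or $\infty$ if there is none. Since its boxes are nested, one query compares the threshold with any given level.

Let $\cS_0$ be the set of seeds with finite threshold. While $\cS_i$ is nonempty, choose a uniform \emph{pivot} in $\cS_i$ and find its threshold $\tau_i$ by binary search. Then let $\cS_{i+1}$ consist of the seeds of $\cS_i$ with threshold below $\tau_i$. We have $\E|\cS_i|\le t/2^i$, so there are $O(\log t)$ pivots in expectation. This preparation costs $O(t+\log t\cdot\log(h+2))=O(t)$ expected queries.

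To handle level $j$, take the first $i$ with $\tau_i\le j$ and query the seeds of $\cS_i$ at level $j$. This set contains every seed that is positive at level $j$. If there is no such $i$, then no seed is positive at level $j$.

To bound the cost, fix the seeds and rank them by threshold, breaking ties arbitrarily. Suppose that $z\ge1$ of them are positive at level $j$. A seed of rank $r>z$ lies in $\cS_i$ only if it survives until a pivot of rank at most $r$ is first chosen, and that pivot has rank at most $z$. As long as the seed survives, so do all seeds of smaller rank, so this has probability at most $z/r$. The expected cost of level $j$ is thus at most $z(1+\ln(t/z))\le2\sqrt{zt}$. Over the random seeds, $\E[z]\le\theta_jt$. The total expected cost is at most $\sum_{j\le j^*}2t\sqrt{\theta_j}=O(t)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that the events of Lemmas~\ref{lem:coarse} and~\ref{lem:scan} occur. Then $\theta_{\hat\jmath}>2^{-10}$, so each sample in Step 3 has mean $m$ and variance $O(Lm^2)$. For $c$ large enough, Chebyshev's inequality shows that the output is $(1\pm\eps)m$ with probability at least $0.99$.

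\paragraph{Bounding the Number of Queries.}
Step 1 makes at most $T_1=O((h/g)^k+1)$ queries. In Step 2, the calls to $\Est$ at levels up to $j^*$ cost $t\sum_{j\le j^*}O(\theta_j)=O(L)$ in expectation. For the listing there are two cases.
\begin{itemize}
\item If $\log\rho\ge2\Delta$, it costs $O(L)$ in expectation up to level $j^*$. Lemma~\ref{lem:pivot} applies because $\jmax\le\log N+\Delta=O(h)$.
\item If $\log\rho<2\Delta$, then $g$ is at most a constant times $\log(h+2)$, and there are $O(\log(h+2))$ levels. The listing costs $O(L\log(h+2))$. This is $O((h/g)^k)$, because $\log^{k+1}(h+2)=O(h)$.
\end{itemize}
Step 3 costs $O(L/\eps^2)$ in expectation whenever $\hat\jmath\le j^*$. By Markov's inequality, except with a further probability of $0.01$, the total is at most
\[
T_0=O\big((\log n/\log2\rho)^k+\eps^{-2}\log^{k-1}n\big).
\]

\paragraph{Bounding the Query Measure.}
Step 1 uses levels up to $a\le j^*+\frac12\log\rho$. Lemma~\ref{lem:pivot} is used only when $\Delta\le\frac12\log\rho$, and then $\jmax=a+\Delta\le j^*+\log\rho$. All other queries have level at most $\hat\jmath\le j^*$. So every query has measure at most $\rho N/m$.

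Altogether, a run of $\Cnt$ is good in the sense of Lemma~\ref{lem:amplify} with probability at least $0.94$. That lemma gives the stated guarantees when the $n_i$ are powers of two.

For general part sizes, add isolated vertices to round each $n_i$ up to a power of two. Then $N\le2^k\mu(V)$. The side lengths of all our nonempty queries are powers of two. So each query can be cut into $2^k$ boxes of equal measure, or into single tuples if its measure is below $2^k$. We query these pieces, with the added vertices removed. Each piece has measure at most $\max\{1,\rho\,\mu(V)/m\}=\rho\,\mu(V)/m$.

For the running time, we charge one query to each seed and to each trial of Section~\ref{sec:estimate}, even if it needs no oracle call. This is within the bounds above. With access to uniformly random integers, the work per charged query is $\tilde O(n)$. \qed

\section{Implementing the $\Est$ Procedure}\label{sec:estimate}

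This section proves Proposition~\ref{prop:estimate}. We need a way to pick a hyperedge from a box, and a filter on lines.

\subsection{Picking a Hyperedge}

To \emph{halve} a box, split each side of size at least $2$ into two equal parts, uniformly and independently. The at most $2^k$ products of these parts are the \emph{cells}.

The \emph{splitting tree} of a positive box $U$ has root $U$, and its nodes are processed as follows. A single tuple is a leaf. Any other node is halved, and its cells are queried. If just one cell is positive, the node becomes a leaf. Otherwise its positive cells become its children. The leaves are disjoint and positive, and together they contain all hyperedges of $U$. Their number $\lambda$ is at most $m(U)$, and the tree has fewer than $2\lambda$ nodes. Building it therefore costs $O(m(U))$ queries.

The procedure $\Desc(Q)$, for a positive box $Q$, works in rounds. Each round halves the current box with fresh randomness and moves to a uniformly random positive cell. After at most $h$ rounds it reaches a single hyperedge, which it returns. The procedure $\Pick(U)$ builds the splitting tree and runs $\Desc$ on a uniformly random leaf. Let $\pi_U(e)=\Pr[\Pick(U)=e]$.

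\begin{lemma}\label{lem:pick}
Let $e$ be a hyperedge in a box $U$ whose side lengths are powers of two.
\begin{enumerate}
\item[(a)] We have $\pi_U(e)\ge1/(4m(U))$.
\item[(b)] Given $U$ and $e$, we can flip a coin with success probability exactly $\pi_U(e)$, using $O(h)$ expected queries on sub-boxes of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a node $Q$ containing $e$, let $r(Q)$ be the number of vertices outside $e$ that belong to some hyperedge in $Q$. If $r(Q)=0$, then $Q$ is a leaf and $e$ is its only hyperedge.

Suppose that $r(Q)=r\ge1$. Then $Q$ becomes a leaf only if each of the $r$ vertices lands in the same half as the vertex of $e$ in its part. This has probability at most $2^{-r}$. If $Q$ does not become a leaf, then one of these vertices is separated from $e$, so the child containing $e$ has a smaller value of $r$.

By induction on $r$, the hyperedge $e$ is alone in its leaf with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. For every such tree, $\Pick$ returns $e$ with probability $1/\lambda\ge1/m(U)$.

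(b) Build the tree one node at a time. Keep a counter equal to the number of leaves found plus the number of unprocessed nodes. It starts at $1$, never decreases, and ends at $\lambda$. Whenever it rises from $r$ to $r'$, continue with probability $r/r'$ and fail otherwise. If the tree is completed, run $\Desc$ on the leaf containing $e$, and succeed if it returns $e$. Conditioned on the tree, completion has probability $1/\lambda$. The success probability is therefore $\pi_U(e)$.

When the counter equals $r$ and some node is still unprocessed, at most $r-1$ internal nodes and at most $r-1$ leaves have been processed. So the $i$th node is processed at a counter value of at least $i/2$, and it is reached with probability at most $2/i$. Since $\lambda\le2^{kh}$, the expected number of processed nodes is at most $\sum_{i\le2\lambda}2/i=O(h)$. The call to $\Desc$ adds $O(h)$ queries.
\end{proof}

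\subsection{Filtering the Lines}

A line $\ell$ \emph{hits} a set $B\subseteq V_k$ if $(\ell,v)$ is a hyperedge for some $v\in B$. One query of measure $|B|$ decides this. A \emph{filter} for the side length $s_k$ is a pair of independent uniform subsets $B,C\subseteq V_k$, of sizes $s_k$ and $\lfloor s_k/4\rfloor$. A line \emph{passes} if it hits $B$ and does not hit $C$. Let $\varphi(\ell,s_k)$ be the probability that $\ell$ passes.

\begin{lemma}\label{lem:filter}
Let $\xi=s_kD(\ell)/n_k$. If $\xi\le2$, then $\varphi(\ell,s_k)\ge\min\{1,\xi\}/4$. Moreover, $\sum_{s_k}\varphi(\ell,s_k)\le9$, where the sum is over the powers of two up to $n_k$.
\end{lemma}
\begin{proof}
The line hits $B$ with probability at least $1-\exp(-\xi)\ge\min\{1,\xi\}/2$. It hits $C$ with probability at most $\xi/4$. This gives the first claim.

For the second, the terms with $\xi\le4$ satisfy $\varphi\le\xi$ and sum to at most $8$. If $\xi>4$, then $s_k>4$ and $|C|=s_k/4$, so $\varphi\le\exp(-\xi/4)$. These terms sum to less than $1$.
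\end{proof}

\subsection{The Procedure and Its Analysis}

\paragraph{The procedure $\Est(\sigma,j)$.}
\begin{enumerate}
\item If $\sigma$ is not valid at level $j$, return $0$. Otherwise let $U=U_\sigma(j)$, let $s$ be its shape, and draw a filter $(B,C)$ for $s_k$.
\item Run $\Pick(U)$ with the following early exit. After each round of $\Desc$, with current box $Q$, query $Q_1\times\dots\times Q_{k-1}\times B$ and return $0$ if it is not positive. If the run ends with a hyperedge $e$, return $0$ unless $\ell(e)$ passes the filter.
\item Perform independent trials for $e$ until one succeeds. Return $I\cdot N/2^j$, where $I$ is the number of trials.
\end{enumerate}
A \emph{trial} for $e$ draws new integers $x_2,\dots,x_k$ as in a seed, and fails unless they define a shape $s'$ of level $j$. It then draws a new filter for $s'_k$, and fails unless $\ell(e)$ passes. Finally, it draws a random box $U'$ of shape $s'$ conditioned to contain $e$, and flips the coin of Lemma~\ref{lem:pick}(b) for $U'$ and $e$.

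All these queries have measure at most $2^j$. A trial succeeds with probability
\[
q(e)=\frac1L\sum_{s\text{ of level }j}\varphi(\ell(e),s_k)\cdot\E[\pi_U(e)\mid e\in U],
\]
where $U$ is a random box of shape $s$. The early exit only ends runs whose line would have missed $B$ anyway. A random box of level $j$ contains $e$ with probability $2^j/N$, whatever its shape. Hence, for a random seed,
\begin{equation}\label{eq:reach}
\Pr[\text{Step 3 is reached with }e]=\frac{2^j}{N}\,q(e).
\end{equation}

\begin{lemma}\label{lem:recip}
For $0\le j\le j^*$, every $q(e)$ is positive, and $\sum_e1/q(e)=O(LN/2^j)$.
\end{lemma}
\begin{proof}
Keep only the term of $q(e)$ that belongs to the shape $s$ of Lemma~\ref{lem:sampling}, and let $\xi<2$ be as in that lemma. By Lemma~\ref{lem:pick}(a), Lemma~\ref{lem:filter} and Jensen's inequality,
\[
q(e)\ge\frac{\min\{1,\xi\}}{16L\cdot\E[m(U)\mid e\in U]} .
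\]
If $\xi\ge1$, this gives $1/q(e)\le16L\,y(e)$. If $\xi<1$, then $s=(1,\dots,1,2^j)$. In that case $\E[m(U)\mid e\in U]\le1+\xi\le2$, and so $1/q(e)\le32L\,n_k/(2^jD(\ell(e)))$.

Each line that carries a hyperedge contributes exactly $n_k$ to $\sum_en_k/D(\ell(e))$, so this sum is at most $N$. Therefore
\[
\sum_e\frac1{q(e)}\le L\Big(16\cdot3^km+\frac{32N}{2^j}\Big),
\]
and $m\le N/2^j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
Given $e$, the variable $I$ is geometric, with $\E[I]=1/q(e)$ and $\E[I^2]\le2/q(e)^2$. By \eqref{eq:reach},
\[
\E[W]=\sum_e\frac{2^j}{N}\,q(e)\cdot\frac{N}{2^j\,q(e)}=m,\qquad
\E[W^2]\le\frac{2N}{2^j}\sum_e\frac1{q(e)} .
\]
Together with Lemma~\ref{lem:recip}, this proves (a) and (b). For (c) we bound three costs.

\emph{The tree.} Building the tree and testing the filter take $O(m(U))$ queries, which is $O(\theta_j)$ in expectation.

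\emph{The descent.} Let $U^-=U_1\times\dots\times U_{k-1}$, and let $\mathcal F$ be the event that the seed is valid and some line in $U^-$ hits both $U_k$ and $B$. Fix a shape and a line $\ell$ with $D(\ell)\ge1$, and put $\xi=s_kD(\ell)/n_k$. The sets $U^-$, $U_k$ and $B$ are independent. So $\ell$ lies in $U^-$ and hits both sets with probability at most
\[
\frac{2^j}{N}\cdot\frac{n_k}{s_k}\cdot\min\{1,\xi\}^2=\frac{2^j}{N}\,D(\ell)\min\{\xi,1/\xi\}.
\]
As $s_k$ ranges over the powers of two, $\min\{\xi,1/\xi\}$ sums to at most $4$. Averaging over $x_k$ and summing over $\ell$ gives $\Pr[\mathcal F]\le4\theta_j/(h+1)$. A descent never costs more than $O(h)$ queries, so the event $\mathcal F$ contributes $O(\theta_j)$.

Now fix a positive $U$ and a set $B$ for which $\mathcal F$ does not occur, and let $b=m(U^-\times B)$. Suppose that the descent survives the early exit after round $r$. Then there are hyperedges $f\in U$ and $f'\in U^-\times B$ whose lines both lie in $Q_1\times\dots\times Q_{k-1}$. These lines are distinct, because $\mathcal F$ does not occur. Each halving keeps two distinct lines together with probability at most $1/2$. So the descent survives round $r$ with probability at most $m(U)\,b\,2^{-r}$. The expected number of rounds is at most
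\[
1+\sum_{r\ge1}\min\{1,\,m(U)\,b\,2^{-r}\}=O(m(U)+b).
\]
Both $m(U)$ and $b$ have mean $\theta_j$ for every shape of level $j$, so this case also contributes $O(\theta_j)$.

\emph{The trials.} A trial spends at most two queries on the filter. By Lemma~\ref{lem:filter}, it gets past the filter with probability at most $9/(h+1)$, and only then does it spend $O(h)$ expected queries on the coin. So a trial costs $O(1)$ in expectation. By Wald's identity, Step 3 costs $O(1/q(e))$ given $e$. By \eqref{eq:reach}, its expected cost is $\sum_eO(2^j/N)=O(\theta_j)$.
\end{proof}

\section{Proof of the Sampling Lemma}\label{sec:sampling}

For $S\subseteq[k]$, let $d_S(e)$ be the number of hyperedges that agree with $e$ on the coordinates in $S$. Define
\[
p_i(e)=\frac{d_{[i]}(e)}{d_{[i-1]}(e)},\qquad y(e)=\sum_{S\subseteq[k]}d_S(e)\prod_{i\notin S}2p_i(e).
\]
Since $d_\emptyset(e)=m$ and $d_{[k]}(e)=1$, we have $\prod_ip_i(e)=1/m$ and $p_k(e)=1/D(\ell(e))$. The term $S=[k]$ shows that $y(e)\ge1$.

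\paragraph{The total weight.}
Fix $S$ and generate a random tuple $v$ as follows. Copy the coordinates in $S$ from a uniformly random hyperedge. Then, for each $i\notin S$ in increasing order, draw a uniformly random hyperedge that begins with $(v_1,\dots,v_{i-1})$, and copy its $i$th coordinate. Abort if there is no such hyperedge.

This process produces the hyperedge $e$ with probability exactly $(d_S(e)/m)\prod_{i\notin S}p_i(e)$. These probabilities sum to at most $1$, so
\[
\sum_ed_S(e)\prod_{i\notin S}p_i(e)\le m .
\]
It follows that $\sum_ey(e)\le m\sum_S2^{k-|S|}=3^km$.

\paragraph{The shape.}
Let $s^*_i$ be the least power of two that is at least $\max\{1,n_ip_i(e)\}$. Then $s^*$ is a shape, and $\mu(s^*)\ge N/m\ge2^j$. Obtain $s$ from $s^*$ by halving coordinates until the level is $j$, touching the last coordinate only when all the others equal $1$.

Since $n_kp_k(e)\ge1$, we have $1\le s^*_kD(\ell(e))/n_k<2$. Either $s_k=s^*_k$, or $s_k<s_k^*$ and $s=(1,\dots,1,2^j)$. This proves (ii).

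For (i), note that each $i$ has $s_i=1$ or $s_i\le2n_ip_i(e)$. Let $f$ be a hyperedge that agrees with $e$ exactly on $S$. Then
\[
\Pr[f\in U\mid e\in U]=\prod_{i\notin S}\frac{s'_i-1}{n_i-1}.
\]
The $i$th factor is $0$ if $s_i=1$. Otherwise it is at most $s'_i/n_i\le2p_i(e)\,s'_i/s_i$. There are at most $d_S(e)$ such hyperedges $f$, and $\prod_{i\notin S}s'_i/s_i\le\mu(s')/2^j$. Summing over $S$ proves (i). \qed

\section{Lower Bounds}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}, and its constants may depend arbitrarily on $k$. We now let every part have size $2^h$, where $h$ is large, so that $N=2^{kh}$. Other values of $n$ are handled by adding isolated vertices evenly to the parts, which changes $\rho$ by a constant factor. In each of the two bounds we define a distribution on inputs. By averaging, we may then fix the coins of the algorithm.

For $b\in\{0,\dots,h\}^k$, let $|b|=\sum_ib_i$, and let $P_b$ be a random box with side lengths $2^{h-b_i}$. It consists of $N2^{-|b|}$ tuples. One query can be effective against only a few vectors $b$.

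\begin{lemma}\label{lem:hit}
Let $Q$ be a nonempty box, let $\beta$ be an integer, and let $u=\log\mu(Q)-\beta$. Then
\[
\sum_{b:\,|b|=\beta}\Pr[P_b\cap Q\ne\emptyset]=O\big(\min\{1,2^u\}\,(1+|u|)^{k-1}\big).
\]
\end{lemma}
\begin{proof}
Put $w_i=\log|Q_i|-b_i$, so that $\sum_iw_i=u$ and $\|w\|_1\ge|u|$. Then
\[
\Pr[P_b\cap Q\ne\emptyset]\le\prod_i\min\{1,2^{w_i}\}=2^{(u-\|w\|_1)/2}.
\]
The vector $b$ is determined by its first $k-1$ coordinates. So for each integer $r\ge0$, at most $(2|u|+2r+3)^{k-1}$ vectors have $|u|+r\le\|w\|_1<|u|+r+1$. Each of them contributes at most $\min\{1,2^u\}\,2^{-r/2}$. Now sum over $r$.
\end{proof}

\subsection{The Cost of the Measure Bound}

Choose $b$ uniformly from $\{0,\dots,h\}^k$, and let the hyperedges be the tuples of $P_b$. The allowed measure is then $\rho2^{|b|}$.

Let $Q_1,Q_2,\dots$ be the at most $T$ queries that the algorithm makes when every answer is negative, and let $\hat m_0$ be its output in that run. If the algorithm succeeds on $P_b$, then one of the following holds.
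\begin{itemize}
\item No $Q_i$ meets $P_b$, and $\hat m_0$ is correct. Since $\eps\le1/2$, a fixed output is correct for at most two values of $|b|$. This has probability at most $2/(h+1)$.
\item Some $Q_i$ meets $P_b$. The first such box is really queried, so $\mu(Q_i)\le\rho2^{|b|}$.
\end{itemize}
For a fixed $i$, sum the bound of Lemma~\ref{lem:hit} over all $\beta$ with $u\le\log\rho$. The result is $O(\log^k2\rho)$. Hence
\[
\frac23\le\frac2{h+1}+T\cdot\frac{O(\log^k2\rho)}{(h+1)^k},
\]
which gives $T=\Omega((\log n/\log2\rho)^k)$.

\subsection{Unrestricted Queries}

\paragraph{The distribution.}
Let $C_0\ge1$ be an absolute constant with the following property. A binomial variable with at least $K/2$ trials and success probability in $[0.49,0.5]$ takes each value with probability at most $C_0/\sqrt K$.

If there is a power of two in $[16C_0^2,(32C_0\eps)^{-2}]$, let $K$ be the largest one and set $\gamma=1/K$. Otherwise $\eps$ is bounded below by an absolute constant, and we set $K=1$ and $\gamma=16$. In both cases $\gamma=\Theta(\eps^2)$.

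Let $p=2^{-\lfloor h/2\rfloor}$, and define $\beta$ by $2^{-\beta}=\gamma p$. Since $\eps\ge n^{-1/10}$, we have $h/3\le\beta\le h$. Hence there are $\Omega(h^{k-1})$ vectors $b$ with $|b|=\beta$. A \emph{planted box} is $P_b$ for a uniformly chosen such $b$.

The background $G_0$ contains each tuple independently with probability $p$. Let $P^1,\dots,P^K$ be independent planted boxes, let $X_1,\dots,X_K$ be independent uniform bits, and let $X=\sum_iX_i$. The hyperedges are the tuples of $G_0$ and of the boxes $P^i$ with $X_i=1$.

The pairwise intersections of $G_0,P^1,\dots,P^K$ have total expected size $O(p^2N)$, and $|G_0|$ has mean $pN$ and variance at most $pN$. Both $p$ and $(pN)^{-1/2}$ are $o(\eps)$. So with probability at least $0.99$,
\begin{equation}\label{eq:conc}
|m-pN(1+\gamma X)|\le\eps pN .
\end{equation}

\paragraph{A stronger oracle.}
On a query $Q$, we tell the algorithm whether $Q$ meets $G_0$. If it does not, we call $Q$ \emph{clean}, and we also \emph{reveal} every pair $(i,P^i)$ with $X_i=1$ and $P^i\cap Q\ne\emptyset$. This information determines the true answer. Let $Z$ be the union of the clean queries, and let $\eta(Z)$ be the probability that a new planted box meets $Z$.

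\begin{lemma}\label{lem:fresh}
Let $T\ge1$, and fix all the $X_i$ and $P^i$. With probability at least $0.99$ over $G_0$, we have $\eta(Z)=O(T\Gamma)$, where $\Gamma=\gamma\,\big((1+|\log\gamma|)/h\big)^{k-1}$.
\end{lemma}
\begin{proof}
The run is now determined by at most $T$ bits, so there are at most $2^T$ possible sets $Z$. Each of them is disjoint from $G_0$ with probability at most $\exp(-p|Z|)$. Hence $p|Z|\le T+5$ with probability at least $1-2^T\exp(-T-5)>0.99$.

Next we show that a planted box $P$ meets any fixed nonempty box $Q$ with probability
\begin{equation}\label{eq:hit}
O\big(\Gamma\max\{1,p\mu(Q)\}\big).
\end{equation}
Let $x=p\mu(Q)$. Apply Lemma~\ref{lem:hit}, in which $2^u=\gamma x$, and divide by the number $\Omega(h^{k-1})$ of vectors $b$. There are three cases.
\begin{itemize}
\item If $x\le1$, use $1+|u|\le(1+|\log\gamma|)(1+|\log x|)$ and $x(1+|\log x|)^{k-1}=O(1)$.
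\item If $1<x\le1/\gamma$, use $|u|\le|\log\gamma|$.
\item If $x>\max\{1,1/\gamma\}$, use $(1+u)^{k-1}=O(2^u)$.
\end{itemize}
Each case gives \eqref{eq:hit}.

For a clean query $Q$, let $F\subseteq Q$ be the set of its tuples that lie in no earlier clean query. The law of $P$ is invariant under permutations of each side $Q_i$. Hence, given that $P$ meets $Q$, a uniformly random tuple of $P\cap Q$ is uniform in $Q$. If $Q$ is the first clean query that $P$ meets, then this tuple lies in $F$. So $Q$ is the first such query with probability at most
\[
\Pr[P\cap Q\ne\emptyset]\cdot\frac{|F|}{\mu(Q)}=O\big(\Gamma(1+p|F|)\big).
\]
The sets $F$ partition $Z$. Summing over the clean queries gives $\eta(Z)=O(\Gamma(T+p|Z|))=O(T\Gamma)$.
\end{proof}

\paragraph{Completing the proof.}
We may assume that $T\ge1$. Suppose that $T\le c'/\Gamma$ for a sufficiently small constant $c'>0$. By Lemma~\ref{lem:fresh}, $\eta(Z)\le0.01$ with probability at least $0.99$, for every choice of the $X_i$ and $P^i$.

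To bound the probability that index $i$ is revealed, compare the run with the one in which $X_i$ is reset to $0$. The two runs agree until $i$ is revealed, and the second is independent of $P^i$. So $i$ is revealed only if $P^i$ meets the set $Z$ of the second run, which has probability at most $0.02$. By Markov's inequality, more than $K/2$ indices are revealed with probability at most $0.04$.

Condition on $G_0$ and on all the answers of the stronger oracle. This fixes $Z$, the revealed pairs and the output $\hat m$. For an unrevealed index $i$, the only condition imposed is that $X_i=0$ or $P^i\cap Z=\emptyset$. The unrevealed bits are therefore independent, and each equals $1$ with probability $(1-\eta(Z))/(2-\eta(Z))$. Except with probability $0.05$, this number lies in $[0.49,0.5]$ and at least $K/2$ bits are unrevealed. Assume that this is so.

If $\gamma=1/K$, then a correct output together with \eqref{eq:conc} places $X$ in an interval of length $8\eps K$ that depends only on $\hat m$. The conditional probability that $X$ lies in this interval is at most $C_0(8\eps K+1)/\sqrt K\le1/2$.

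If $K=1$ and $\gamma=16$, then a correct output together with \eqref{eq:conc} gives $\hat m\le2.25\,pN$ when $X=0$, and $\hat m\ge8pN$ when $X=1$. So $\hat m$ is consistent with at most one value of $X$, and that value has conditional probability at most $0.51$.

In both cases the algorithm succeeds with probability at most $0.51+0.05+0.01<2/3$, a contradiction. Therefore
\[
T=\Omega(1/\Gamma)=\Omega\Big(\eps^{-2}\big(\log n/\log(1/\eps)\big)^{k-1}\Big).
\]
This completes the proof of Theorem~\ref{thm:lower}. \qed

\section{Applications}

\subsection{General $k$-Uniform Hypergraphs}

\begin{proof}[Proof of Theorem~\ref{thm:colorful}]
A $k$-partite hypergraph is $k$-uniform, and a colorful query to it is the disjunction of $k!$ box queries. So the lower bound follows from Theorem~\ref{thm:lower}.

For the upper bound we use color coding \cite{AYZ95}, with a new coloring for every seed. Let $H$ be the input and $m$ its number of hyperedges. Let $V_1,\dots,V_k$ be copies of its vertex set, each padded to size $2^h$, where $h=\lceil\log n\rceil$. Each seed also carries a uniformly random coloring $\chi$ of the vertices of $H$ with $k$ colors.

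All queries for that seed refer to the $k$-partite hypergraph $H_\chi$. Its hyperedges are the tuples $(v_1,\dots,v_k)$ that form a hyperedge of $H$ and satisfy $\chi(v_i)=i$ for all $i$. A box query $Q$ to $H_\chi$ is the colorful query to $H$ on the disjoint sets $Q_i\cap\chi^{-1}(i)$. The number $m_\chi$ of hyperedges of $H_\chi$ satisfies $m_\chi\le m$ and $\E[m_\chi]=\kappa m$, where $\kappa=k!/k^k$.

If $m\ge1$, define $\theta_j$ and $j^*$ from $m$. Since $m_\chi\le m$, Proposition~\ref{prop:estimate} applies to $H_\chi$ at every level $j\le j^*$ (and $W=0$ if $m_\chi=0$). Averaging over $\chi$ shows that $W/\kappa$ satisfies (a)--(c), with constants that are still $k^{O(k)}$. A seed is still positive at level $j$ with probability at most $\theta_j$.

The analysis of Steps 2 and 3 of $\Cnt$ uses only these facts and the nesting of the boxes. So we skip Step 1, set $\jmin=0$ and $\jmax=\log N$, and run Steps 2 and 3 with $W/\kappa$ in place of $W$, listing the seeds by Lemma~\ref{lem:pivot}. With probability at least $0.9$, this returns $(1\pm\eps)m$ after $k^{O(k)}L/\eps^2$ queries. If $m=0$, no seed is positive and the output is $0$. Lemma~\ref{lem:amplify} completes the proof.
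\end{proof}

\subsection{Output-Sensitive Running Times}

Setting $\rho=1$ in Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:time}
Fix $k$, and suppose that the oracle can be answered in time $f(R)$ on every box of measure at most $R$. If $m\ge1$, then with probability $1-n^{-4}$ we can compute $(1\pm\eps)m$ in time $\tilde O\big(\eps^{-2}(n+f(\mu(V)/m))\big)$.
\end{corollary}

Theorem~\ref{thm:cev} instead makes $\tilde O(\eps^{-2k})$ calls, on boxes that are larger by a factor of $\tilde O(\eps^{-2k})$. The oracles designed in \cite{CEV25} can be used in Corollary~\ref{cor:time} without change.

For example, let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. It is shown in \cite{CEV25} that, for $k\ge3$ and $r\ge2$, a $k$-clique can be detected in a box of measure at most $n^r$ in time $n^2+n^{\psi+o(1)}$, where
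\[
\psi=\tfrac13\max\{\omega(r-1,r-1,r+2),\ \omega(r-2,r+1,r+1)\}.
\]
Take $k$ copies of the vertex set of an $n$-vertex graph as the parts, so that each $k$-clique gives $k!$ hyperedges. If the graph has $n^{k-r}$ cliques of size $k$, then their number can be $(1\pm\eps)$-approximated in time $\tilde O(\eps^{-2}(n^2+n^{\psi+o(1)}))$. The exponent $\psi$ is that of \cite{CEV25}. The improvement is that the dependence on $1/\eps$ is now quadratic for every $k$.

\end{document}
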